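# Completing Partial $q$-Analogs of Steiner Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

Fix a prime power $q$ and integers $k>r\ge1$. It is proved that every partial Steiner structure on $\mathbb F_q^u$ can be completed to a Steiner structure $S_q[r,k,n]$ for every sufficiently large admissible $n\ge u+k+1$. In general $n\ge u+k$ is necessary. The result follows from a decomposition theorem: a dense family of $r$-dimensional subspaces can be decomposed into $k$-dimensional subspaces if and only if the corresponding linear equations have an integer solution. The usual divisibility conditions do not suffice for this. The sparse excesses of $q$-covering designs are also characterized.

## 1 Introduction

Let $q$ be a prime power, let $V=\mathbb F_q^n$, and write $\mathcal G_q(n,r)$ for the set of $r$-dimensional subspaces of $V$. When Etzion and Vardy [9] studied $q$-analogs of Steiner systems and covering designs, the only known nontrivial Steiner structures were spreads. An example of strength two was later found in [2], and Keevash, Sah and Sawhney [15] proved existence in all large admissible dimensions. Triple systems are the subject of the recent preprint [4].

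After existence, the basic question is which parts of a design can be prescribed. Doyen and Wilson [7] proved that a Steiner triple system of order $u$ embeds in one of every admissible order at least $2u+1$. Bryant and Horsley [3] proved Lindner's conjecture that the same holds for partial systems. For general parameters, large dense hypergraphs which satisfy the divisibility conditions can be decomposed into cliques [11, 13]. We prove $q$-analogs of these results for all $q$, $k$ and $r$. First we need some definitions.

Fix $q$ and $k>r\ge1$. An *edge* is an $r$-dimensional subspace and a *block* is a $k$-dimensional subspace. We identify a set of edges with its characteristic vector, and write $\partial B$ for the set of edges of a block $B$.

A *partial Steiner structure* is a set of blocks no two of which share an edge. It is a *decomposition* of the set of edges which it covers. A *Steiner structure* $S_q[r,k,n]$ is a decomposition of $\mathcal G_q(n,r)$. It can exist only if $n$ is *admissible*, that is, ${k-i\brack r-i}_q$ divides ${n-i\brack r-i}_q$ for $0\le i<r$.

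A *$q$-covering design* $C_q[n,k,r]$ is a set $\mathbb S$ of blocks which covers every edge. Its *excess* is the multiset $\sum_{B\in\mathbb S}\partial B-\mathcal G_q(n,r)$.

For a vector space $X$, let $\Lambda(X)$ be the group of integer combinations of the vectors $\partial B$ with $B\subseteq X$. Every decomposable set of edges of $X$ belongs to $\Lambda(X)$.

A multiset of subspaces of $V$, each of dimension at least $r$, is *$\theta$-bounded* if every $(r-1)$-dimensional subspace lies in at most $\theta q^n$ of its members.

Our main result is Theorem 4. It concerns sets $G$ of edges which are arbitrary inside a subspace of codimension $k+1$ and miss only an $\varepsilon$-bounded set of the other edges. For large $n$, such a set has a decomposition if and only if $G\in\Lambda(V)$. The embedding theorem, Theorem 6, follows. All our existence results require $n$ to be large in terms of $q$ and $k$. In particular, they do not decide the existence of $S_2[2,3,7]$, which was asked in [9].

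The proof follows the absorption scheme of Delcourt and Postle [6], in the form given by Keevash [14]. The use of a sparse set of generators modulo an integer comes from [14]. The absorber of Lemma 6 follows the boosters and hinges of Delcourt, Kelly and Postle [5]. The closest work on subspaces is [15], where, as far as we recall, an extension to pseudorandom families is suggested but not pursued. Our families need not be pseudorandom, since they may miss a whole subspace of codimension $k+1$.

The paper is arranged as follows. Section 2 gives necessary conditions. In Section 3 we construct trades which avoid a given subspace, and in Section 4 we show how to place many of them disjointly. In Section 5 we construct the sparse set of generators. The decomposition theorem is proved in Section 6 and applied in Section 7. Section 8 lists open problems.

Throughout, $v=q^n$, $d=k-r$ and $s={k\brack r}_q$. We assume that $n$ is sufficiently large, and implied constants never depend on $n$. In a $\theta$-bounded multiset, every subspace of dimension $i<r$ lies in at most $\theta v^{r-i}$ members.

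## 2 Necessary Conditions

In this section we show that an embedding needs $k$ additional dimensions, and that membership in $\Lambda(V)$ is stronger than divisibility.

**Theorem 1.** *If an $S_q[r,k,n]$ contains an $S_q[r,k,u]$, where $k\le u<n$, then $n\ge u+k$.*

*Proof.* Let $W$ be the subspace carrying the smaller structure. The number $|B\cap W|^j$ counts the $j$-tuples of vectors of $W$ which lie in $B$. Hence, for $j\le r$, its average over the Steiner structure equals its average over all blocks of $V$. The same is then true of $f(|B\cap W|)$, where
$$f(x)=(q^k-x)\prod_{j=1}^{r-1}(x-q^j).$$

Suppose that $n<u+k$. Then every block meets $W$ nontrivially, so $f(|B\cap W|)\ge0$. The inequality is strict when $\dim(B\cap W)=k-1$, so the average over all blocks is positive. But a block of the Steiner structure either lies in $W$ or meets it in dimension less than $r$, and $f$ vanishes in both cases. This is a contradiction. $\square$

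**Theorem 2.** *Let $r=2$ and $k=3$, and let $n\ge4(q^2+q+1)$ be admissible. There is a set $G\notin\Lambda(V)$ which misses only $O(1)$ edges, such that $q^2+q+1$ divides $|G|$ and $q+1$ divides the number of edges of $G$ through each point.*

*Proof.* Take $q^2+q+1$ independent four-dimensional subspaces, each with a symplectic form. Let $J$ be the set of all their totally isotropic lines, and let $G=\mathcal G_q(n,2)\setminus J$. Every point lies on $0$ or $q+1$ lines of $J$, and $q^2+q+1$ divides $|J|$. This gives the divisibility assertions.

For any alternating form $f$ on $V$, a plane has $0$ or $q^2$ lines on which $f$ is nonzero. Hence the coordinates of a vector of $\Lambda(V)$ on such lines add up to a multiple of $q^2$. This also holds for $\mathcal G_q(n,2)$, since its multiple by ${n-2\brack 1}_q$ lies in $\Lambda(V)$.

Choose $f$ to vanish on all the chosen subspaces but one. On that one, let its radical be a line not in $J$. The number of lines of $J$ on which $f$ is nonzero is then $(q+1)(q^2+1)-(q+1)^2=q^3-q$. This is not divisible by $q^2$, so $G\notin\Lambda(V)$. $\square$

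The next lemma shows that all such obstructions are congruences to a fixed modulus.

**Lemma 1.** *There is an integer $N=N(q,k,r)\ge2$ with the following property. If $e$ is an edge of a $(k+r)$-dimensional space $Z$, then $Ne=\sum_{B\subseteq Z}c_{e,Z}(B)\,\partial B$ for some integers $c_{e,Z}(B)=O(1)$.*

*Proof.* The inclusion matrix of edges and blocks of $Z$ is square, and it is nonsingular by a theorem of Kantor [12]. Let $N$ be twice the absolute value of its determinant. $\square$

## 3 Trades Which Avoid a Subspace

We begin with two known trades. The first comes from Gabidulin codes [10]. The second is a cone over the quadric trade of [16].

**Lemma 2.** *Let $X=B\oplus S=B'\oplus S$, where $B,B',S$ have dimension $k$ and $B\cap B'$ is an edge. Let $E$ be the set of edges of $X$ which meet $S$ trivially. Then $E$ has decompositions $\mathbb A\ni B$ and $\mathbb A'\ni B'$ such that every member of $\mathbb A'$ meets $B$ in dimension at most $r$.*

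*Proof.* The block $B'$ is the graph of a map $B\to S$ of rank $d$. Any two maps of the same rank are equivalent. So we can identify $B$ and $S$ with $\mathbb F_{q^k}$ in such a way that this map is $g(x)=\prod_{a\in T}(x-a)$ for an $r$-dimensional subspace $T$. This is a linearized polynomial of degree $q^r$.

Let $f$ range over the $q^{kr}$ linearized polynomials of degree less than $q^r$. Let $\mathbb A$ consist of the graphs of the maps $f$, and $\mathbb A'$ of the graphs of the maps $g+f$. A nonzero $f$ has fewer than $q^r$ roots. Therefore every linear map from an $r$-dimensional subspace of $B$ to $S$ is the restriction of exactly one $f$, and of exactly one $g+f$. Finally, $g+f$ has at most $q^r$ roots. $\square$

**Lemma 3.** *Let $X=Z\oplus Y\oplus S$, where $\dim Z=d-1$ and $\dim Y=\dim S=r+1$. Fix a perfect pairing of $Y$ and $S$. Then*
$$\sum_M(-1)^{\dim(M\cap Y)}\,\partial(Z\oplus M)=0,$$
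*where $M$ ranges over the maximal totally singular subspaces of the quadratic form $(y,z)\mapsto\langle y,z\rangle$ on $Y\oplus S$.*

*Proof.* An edge lies in $Z\oplus M$ if and only if its projection on $Y\oplus S$ lies in $M$. The sign distinguishes the two classes of generators of a hyperbolic quadric. A subspace of dimension at most $r$ lies in equally many generators of each class. $\square$

Let $\varphi:X\to P$ be a linear surjection with $\dim P\ge d+1$. Call $(y_1,\dots,y_d)\in X^d$ *free* if the vectors $\varphi(y_i)$ are independent. A *move* replaces one entry by a vector $y$ with $\varphi(y)\notin\langle\varphi(y_1),\dots,\varphi(y_d)\rangle$. Moves take free tuples to free tuples.

**Lemma 4.** *Every free tuple can be reached from every tuple by moves.*

*Proof.* Replacing dependent entries makes a tuple free. Suppose that two free tuples differ in one entry. If their images have different spans, one move joins them. Otherwise two moves join them, through a vector whose image lies outside the common span.

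Now let $y$ and $z$ be free tuples which agree before position $i$. If $\varphi(z_i)\notin\langle\varphi(y_j):j\ne i\rangle$, we can replace $y_i$ by $z_i$ as above. Otherwise the expansion of $\varphi(z_i)$ involves some $\varphi(y_j)$ with $j>i$, and any move at position $j$ brings us to the previous case. Induction on $i$ completes the proof. $\square$

A *marked space* is a finite-dimensional space $X$ with a linear map $\pi:X\to\mathbb F_q^{k+1}$. We write $W=\ker\pi$. An edge is *outer* if it is not contained in $W$. A block $B$ is *outer* if all its edges are outer, that is, if $\dim(B\cap W)<r$. An *extension* of $X$ is obtained by adjoining new independent vectors with prescribed values of $\pi$.

**Lemma 5.** *Suppose that $\pi$ is onto and that $J\in\Lambda(X)$ is supported on outer edges. Then $J$ is an integer combination of vectors $\partial B$ with $B$ outer.*

*Proof.* Suppose that $\dim(B\cap W)>r$. Write $B=Z\oplus Y$ with $Y\subseteq W$ and $\dim Y=r+1$. Choose $S$ of dimension $r+1$ such that
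$$\pi\text{ is injective on }S\quad\text{and}\quad\pi(S)\cap\pi(B)=0.\tag{1}$$
Then $(B\oplus S)\cap W=B\cap W$. No block in Lemma 3 other than $B$ contains $Y$, so all the others meet $W$ in proper subspaces of $B\cap W$. By induction, $J$ is a combination of blocks which meet $W$ in dimension at most $r$.

For each edge $T\subseteq W$, the coefficients of the blocks with $B\cap W=T$ add up to $J(T)=0$. It therefore suffices to show that $\partial B-\partial B'$ is a combination of outer blocks whenever $B\cap W=B'\cap W=T$.

Such blocks are spanned by $T$ and a tuple which is free with respect to $\pi$. By Lemma 4 we may assume that
$$B=Z\oplus T\oplus\langle y\rangle,\qquad B'=Z\oplus T\oplus\langle y'\rangle,\qquad \pi(y')\notin\pi(B).$$
Put $Y=T\oplus\langle y\rangle$. Since $\dim\pi(B)+r+1=k+1$, there is an $(r+1)$-dimensional space $S\ni y'$ satisfying (1). Choose the pairing so that $y'$ is orthogonal to $T$. Exactly two blocks in Lemma 3 contain $T$. They are $B$ and $B'$, and their signs are opposite. All the others meet $W$ in proper subspaces of $T$, so they are outer. $\square$

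If $e$ is an edge of a block $C$, we call $\partial C-e$ a *star at $e$*.

**Lemma 6.** *Let $J$ be a set of outer edges of a marked space $X$, and suppose that $J\in\Lambda(X')$ for some extension $X'$. Then some extension of $X$ contains a set $D$ of outer edges, none contained in $X$, such that both $D$ and $D\cup J$ have decompositions.*

We call $D$ an *absorber* for $J$.

*Proof.* We first show how to exchange two stars.

**Claim.** Let $C,C'$ be outer blocks of a marked space $Y$ such that $e=C\cap C'$ is an edge. Then some extension of $Y$ contains a set $H$ of outer edges, none contained in $Y$, such that $H\cup(\partial C-e)$ and $H\cup(\partial C'-e)$ have decompositions.

Choose bases of $C$ and $C'$ modulo $e$, and consider the two $d$-tuples of their $\pi$-values. Apply Lemma 4 to the map $\mathbb F_q^{k+1}\to\mathbb F_q^{k+1}/\pi(e)$, and move both tuples to a common free tuple. Repeating a tuple if necessary, we get a sequence $z_0,\dots,z_m$ from the first tuple to the second, with $m\ge2$. Consecutive terms are equal, or one arises from the other by a move.

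Let $C_0=C$ and $C_m=C'$. For $0<i<m$, let $C_i$ be spanned by $e$ and $d$ new vectors with $\pi$-values $z_i$. A move does not decrease the dimension of the image of a block under $\pi$. Hence all the $C_i$ are outer.

For $1\le i\le m$, write the blocks $C_{i-1},C_i$ as $B=e\oplus\langle y_1,\dots,y_d\rangle$ and $B'=e\oplus\langle y'_1,\dots,y'_d\rangle$. Order them so that the move, if there is one, leads from $B$ to $B'$. Let $S$ be spanned by the vectors $y'_j-y_j$ and $r$ new vectors on which $\pi$ vanishes. Let $E_i$ be the set of Lemma 2 in $X_i=B\oplus S$.

We have $\pi(S)\cap\pi(B)=0$. So an edge of $E_i$ lying in $W$ would project to an edge of $B$ lying in $W$. Thus all edges of $E_i$ are outer.

Also $X_i\cap X_{i+1}=C_i$, and $X_i\cap X_j=e$ for $|i-j|\ge2$. The space $X_i\cap Y$ is $C_0$ for $i=1$, is $C_m$ for $i=m$, and is $e$ otherwise. Put
$$H=\Big(\bigcup_iE_i\Big)\setminus(\partial C_0\cup\partial C_m).$$
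Then $H\cup(\partial C_m-e)$ is the disjoint union of the sets $E_i\setminus\partial C_{i-1}$. Likewise $H\cup(\partial C_0-e)$ is the disjoint union of the sets $E_i\setminus\partial C_i$. All these sets have decompositions by Lemma 2, and the claim follows.

We may enlarge $X$ so that $\pi$ is onto and $J\in\Lambda(X)$. By Lemma 5,
$$J=\sum_{B\in\Phi^+}\partial B-\sum_{B\in\Phi^-}\partial B$$
for two lists $\Phi^+,\Phi^-$ of outer blocks. For each entry $B$, adjoin a new $k$-dimensional space $S_B$ on which $\pi$ vanishes. Apply Lemma 2 in $B\oplus S_B$, with any suitable $B'$, to obtain $E_B,\mathbb A_B,\mathbb A'_B$.

The sets $E_B^*=E_B\setminus\partial B$ are disjoint and consist of outer edges not contained in $X$. For each edge $e\subseteq B$, the member $B_e$ of $\mathbb A'_B$ containing $e$ meets $X$ exactly in $e$. Thus $E_B^*$ can be split in two ways. It has the decomposition $\mathbb A_B\setminus\{B\}$. It is also the disjoint union of the stars $\partial B_e-e$ and a decomposable set.

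Call these stars positive or negative according to the list containing $B$. At each edge $e$, pair every negative star with a different positive star. One positive star is left over if $e\in J$, and none otherwise. Apply the claim to the pairs one after another. Let $D$ be the union of the resulting sets $H$ and all the sets $E_B^*$.

To decompose $D$, use the first splitting for $\Phi^+$ and the second for $\Phi^-$, and combine each negative star with its set $H$. To decompose $D\cup J$, reverse the roles of the lists. The star left over at $e\in J$ then forms a block together with $e$. $\square$

In each dimension there are only finitely many triples $(X,\pi,J)$ up to isomorphism. So the dimension of the extension in Lemma 6 can be bounded in terms of $q$, $k$ and $\dim X$.

## 4 Disjoint Placements

In this section we place spaces of bounded dimension in $V$.

Let $Y$ be a subspace of $V$, and let $X\supseteq Y$ be an abstract space of dimension at most a constant $h$. A *placement* of $X$ is an injective linear map $X\to V$ which fixes $Y$ pointwise. Let $\sigma$ be chosen uniformly from all linear maps $X\to V$ which fix $Y$ pointwise. The *density* of a set of placements is the probability that it contains $\sigma$.

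If $T\subseteq X$ and $T'\subseteq V$ have dimension $j$, and $\dim(T\cap Y)=i$, then
$$\Pr[\sigma(T)=T']=O(v^{i-j}),\tag{2}$$
and this probability is zero unless $T'\supseteq T\cap Y$.

**Lemma 7.** *For every $h$ there are $\varepsilon_h,\gamma_h>0$ with the following property. Let $V$ be marked by a surjection $\pi$, let $X$ be an extension of $Y\subseteq V$ with $\dim X\le h$, and let $F$ be an $\varepsilon_h$-bounded set of edges. The placements which preserve $\pi$, and send no edge $f\not\subseteq Y$ of $X$ into $F$, have density at least $\gamma_h$.*

*Proof.* The map $\sigma$ preserves $\pi$ with probability at least $q^{-(k+1)h}$. It fails to be injective with probability $O(1/v)$. By (2), it sends some edge $f\not\subseteq Y$ into $F$ with probability $O(\varepsilon_h)$. $\square$

A *task* consists of spaces $Y\subseteq X$ as above, a set of *permitted* placements, and at most $h$ subspaces $X_i\subseteq X$, called *pieces*. The *base* of $X_i$ is $X_i\cap Y$, and it must have dimension at least $r$. A *new edge* is an edge which lies in a piece but not in $Y$.

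**Lemma 8.** *Consider a list of tasks, in each of which the permitted placements have density at least $\gamma$. Suppose that the multiset of all bases is $\theta$-bounded, where $1/v\le\theta\le(\gamma/n)^r$. Then permitted placements can be chosen so that the new edges of all the tasks have distinct images, and the images of the pieces form an $(n/\gamma)^r\theta$-bounded multiset.*

*Proof.* Put $\lambda=n/\gamma$ and treat the tasks in turn. The *load* of a subspace is the number of pieces placed so far which contain it. A subspace of dimension $j$, where $1\le j<r$, is *full* if its load is at least $\lambda^j\theta v^{r-j}$. We choose each placement subject to two rules.

1. No new edge is sent into a piece of an earlier task.
2. No subspace which lies in a piece but not in $Y$ is sent to a full subspace.

Bases contribute at most $\theta v^{r-j}$ to the load of a subspace of dimension $j<r$. Other contributions occur only before it is full, and each task contributes at most $h$. Hence its load never exceeds $(h+2)\lambda^j\theta v^{r-j}$.

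It follows that, for $i<j<r$, an $i$-dimensional subspace lies in $O(v^{j-i}/\lambda)$ full subspaces of dimension $j$. Since $\lambda^r\theta\le1$, a subspace of dimension $i<r$ also lies in $O(v^{r-i}/\lambda)$ edges of earlier pieces. By (2), the placements which break a rule have density $O(1/\lambda)<\gamma$. So the process can always continue. The final bound follows from $(h+2)\lambda^{r-1}\le\lambda^r$. $\square$

## 5 A Sparse Set of Generators

We now show that the vectors of $\Lambda(V)$ supported on a sparse set are generated, modulo $N$, by a sparse set of blocks. No description of $\Lambda(V)$ is needed. Instead we define a homomorphism by majority vote, an idea familiar from linearity testing [1].

**Lemma 9.** *Fix $0<\rho<1$, a sufficiently small $\alpha>0$, and $0<\eta\le\alpha/4$. Let $R$ be a $v^{-\rho}$-bounded set of edges. Then there is a $v^{-\alpha/2}$-bounded list $\mathbb Q$ of blocks such that:*

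1. *every edge lies in at most $v^{2\eta}$ entries of $\mathbb Q$;*
2. *every $L\in\Lambda(V)$ supported on $R$ is congruent modulo $N$ to an integer combination of the vectors $\partial B$, $B\in\mathbb Q$.*

*Proof.* Put
$$p=v^{-\alpha},\qquad \delta=\frac1{4s},\qquad m=\Big\lceil\frac{k+1}{\eta}\Big\rceil,\qquad \ell=2m(s+1).$$
Independently for each *color* $i\in\{1,\dots,\ell\}$, make the following choices. Put each edge in a set $K_i$ independently with probability $p$. A *$K_i$-block* is a block all of whose edges lie in $K_i$. Let $\mathbb Q_i$ be a list of $\lceil v^{r-\alpha+\eta}\rceil$ independent uniformly random $K_i$-blocks, or the empty list if there are none.

**Step 1: counting placements.** Let $Y\subseteq V$ and $Y\subseteq X$, with $\dim X\le(s+2)k$. Let $P$ be a set of *requirements* $(f,i)$ which uses at most two colors, where $f$ is an edge of $X$ not contained in $Y$. A placement $\sigma$ is *proper* if $\sigma(f)\in K_i$ for all $(f,i)\in P$. We claim that, with probability $1-\exp(-v^{\Omega(1)})$, the number of proper placements is
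$$(1+o(1))\,p^{|P|}v^{\dim X-\dim Y}\tag{3}$$
uniformly for all $Y,X,P$.

By adjoining one vector at a time, it suffices to consider $\dim X=\dim Y+1$. Group the placements by their image. The groups have bounded size, and different groups depend on disjoint sets of edges. For small $\alpha$ the expected number of proper placements is at least $v^{0.9}$. Hoeffding's inequality and a union bound over $v^{O(1)}$ cases give (3).

Let $\mathcal T_i$ be the event that (3) holds whenever $P$ uses only color $i$. On this event, a random $K_i$-block contains a given $(r-1)$-dimensional subspace with probability $O(v^{1-r})$, and a given edge with probability $O(p^{-1}v^{-r})$. By Chernoff's inequality, with probability $1-o(1)$ each $\mathbb Q_i$ is $O(v^{\eta-\alpha})$-bounded and covers each edge $O(v^\eta)$ times.

Call a $K_i$-block $B$ *$i$-bad* if $\partial B$ is not generated modulo $N$ by the blocks of $\mathbb Q_i$. Let $\beta_i$ be the proportion of $K_i$-blocks which are $i$-bad. As the entries of $\mathbb Q_i$ are drawn, the group they generate grows at most $|K_i|\log_2N$ times. Given $K_i$, the probability of growth does not increase from one draw to the next. Since $|K_i|=O(pv^r)$ on $\mathcal T_i$, we get
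$$\mathbf E[\beta_i\mathbf 1_{\mathcal T_i}]=O(v^{-\eta}).\tag{4}$$

**Step 2: two configurations.** To *attach a trade to $C$ at $e$*, where $e$ is an edge of a block $C$, we adjoin a new $k$-dimensional space $S$. We then apply Lemma 2 to $C$ and a complement $C'$ of $S$ in $C\oplus S$ with $C\cap C'=e$. We call $C'$ the *end* of the trade.

*Type I* has an edge $e$ as its root $Y$, and two colors $i<j$. Extend $e$ to a block by new vectors. Attach two trades to this block at $e$, with ends $C$ and $C'$. Apart from $e$, the edges of the first trade are required to have color $i$, and those of the second to have color $j$.

*Type II* has a block $B$ as its root $Y$, and one color $i$. Apply Lemma 2 in $B\oplus S$, with $S$ new. For each edge $e\subseteq B$, let $B_e\in\mathbb A'$ be the block containing $e$. Attach a trade to $B_e$ at $e$, with end $C_e$. All edges of these $s+1$ trades, except those of $B$, are required to have color $i$.

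An end meets the sum of the spaces of the other trades only in its edge $e$. Hence, in Type I, the only required edges in $C+C'$ are those of the stars $\partial C-e$ and $\partial C'-e$. In Type II, the only required edges in $B+C_e$ are those of the star $\partial C_e-e$.

An *inner block* is a member of one of the decompositions of these trades which contains no edge of the root. A proper placement is *faulty* if it sends some inner block to a block which is bad for the color of its trade.

Fix one configuration for each root in $V$ and each choice of colors. Call it *exceptional* if it has more than $\delta p^{|P|}v^{\dim X-\dim Y}$ faulty placements. We claim that this has probability $O(v^{-\eta})$.

Fix an inner block of color $i$, and let $P_i$ be the set of requirements of color $i$. Count the injective maps $X\to V$, with the root now unrestricted, which satisfy $P_i$ and send this block to an $i$-bad block. Place the block first and then apply (3). On $\mathcal T_i$ this gives $O(\beta_ip^{|P_i|}v^{\dim X})$ maps. Each of them satisfies the other requirements with probability $p^{|P|-|P_i|}$, independently of color $i$.

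The whole random construction is invariant under $\mathrm{GL}(V)$. So all $\Theta(v^{\dim Y})$ injections of the root contribute equally to the expected count. By (4), a given one contributes $O(v^{-\eta}p^{|P|}v^{\dim X-\dim Y})$. Markov's inequality, applied to each inner block, proves the claim.

Exceptional events which involve disjoint sets of colors are independent, and there are $O(v^k)$ roots. By the choice of $m$, with probability $1-o(1)$ no edge has $m$ disjoint exceptional pairs of colors, and no block has $m$ exceptional colors. Fix an outcome with these properties and those of Step 1.

**Step 3: the majority value.** Let $\Gamma$ be the quotient of $(\mathbb Z/N\mathbb Z)^{\mathcal G_q(n,r)}$ by the subgroup generated by all $\partial B$ with $B\in\mathbb Q_1\cup\dots\cup\mathbb Q_\ell$. In a proper placement which is not faulty, all inner blocks vanish in $\Gamma$. Comparing the two decompositions of each trade gives, for the images of the blocks,
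$$\partial C=\partial C'\ \ \text{(Type I)},\qquad \partial B=\sum_{e\subseteq B}\partial C_e\ \ \text{(Type II)}\qquad\text{in }\Gamma.\tag{5}$$

Let $\mathcal C_i(e)$ be the set of blocks $C\supseteq e$ with $\partial C-e\subseteq K_i$. The *value* of such a block is $e-\partial C\in\Gamma$.

Take a uniformly random proper placement of Type I. The image of $(C,C')$ is within $o(1)$, in total variation, of the uniform distribution on $\mathcal C_i(e)\times\mathcal C_j(e)$. Indeed, (3) shows that almost every pair of proper placements of $C$ and $C'$ gives a proper placement of $C+C'$. It also shows that these have asymptotically equal numbers of proper extensions. The same argument, applied to $B+C_e$, shows that in Type II the image of $C_e$ is within $o(1)$ of uniform on $\mathcal C_i(e)$.

Suppose that $\{i,j\}$ is not exceptional for $e$. By (5), independent random members of $\mathcal C_i(e)$ and $\mathcal C_j(e)$ have the same value with probability at least $1-2\delta$. So in each of the two sets some value has frequency at least $1-2\delta$. These two values coincide, since otherwise the probability of agreement would be at most $4\delta<1-2\delta$.

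For each $e$, discard the colors in a maximal family of disjoint exceptional pairs. Fewer than $2m$ colors are discarded, and we call the others *suitable for $e$*. All suitable colors have the same majority value. Denote it by $\psi(e)$, and extend $\psi$ additively.

Given a block $B$, the choice of $\ell$ provides a color which is suitable for all its edges and is not exceptional for $B$. Take a random proper placement of Type II in this color. With probability at least $1-\delta-2s\delta-o(1)>0$, it is not faulty and every $C_e$ has value $\psi(e)$. By (5),
$$\psi(\partial B)=\sum_{e\subseteq B}(e-\partial C_e)=0.$$
Thus $\psi$ vanishes on $\Lambda(V)$.

**Step 4: the generators.** For each $e\in R$ we choose a block $Q_e\supseteq e$ with $e-\partial Q_e=\psi(e)$ in $\Gamma$. By (3), the corresponding placements have density at least $p^s$. Take $\alpha\le\rho/(rs+2)$. By Lemma 8, the $Q_e$ can be chosen to have disjoint stars and to form a $v^{-\alpha}$-bounded list. Each edge then lies in at most two of them.

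Let $\mathbb Q$ consist of these blocks and the lists $\mathbb Q_i$. It satisfies the stated bounds. If $L\in\Lambda(V)$ is supported on $R$, then in $\Gamma$
$$0=\psi(L)=L-\sum_{e\in R}L(e)\,\partial Q_e ,$$
which is the required congruence. $\square$

## 6 The Decomposition Theorem

In this section $W$ is a subspace of $V$ of codimension $k+1$, and $V$ is marked by a surjection with kernel $W$. The constant $\varepsilon>0$ is sufficiently small in terms of $q,k,r$. Call a set $G$ of edges *$\varepsilon$-dense* if the outer edges not in $G$ form an $\varepsilon$-bounded set.

**Lemma 10.** *Fix $0<\rho<1$. Let $G$ be $\varepsilon$-dense and let $R\subseteq G$ be $v^{-\rho}$-bounded. Then there is an $\varepsilon$-bounded set $A\subseteq G\setminus R$ such that $A\cup L$ has a decomposition for every $L\subseteq R$ with $L\in\Lambda(V)$.*

*Proof.* Apply Lemma 9 with $\eta=\alpha/(30N)$, and let $\mathbb Q'$ contain $N$ copies of each entry of $\mathbb Q$. To *create a star* at an edge $e$, we extend $e$ to a block by $d$ new vectors whose $\pi$-values are independent modulo $\pi(e)$. All edges of the resulting star are outer, even if $e$ is not.

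**First round.** For each entry $B$ of $\mathbb Q'$, create a star $\partial C_e-e$ at every edge $e\subseteq B$. The union of these stars is $J_B=\sum_e\partial C_e-\partial B$, so Lemma 6 gives an absorber $D_B$ for it. Regard the resulting space as a task with one piece and base $B$. Its dimension is bounded in terms of $q,k,r$.

Permit the placements which preserve $\pi$ and whose new edges avoid $R$ and the outer edges not in $G$. By Lemmas 7 and 8, we can place all the sets $J_B\cup D_B$ disjointly in $G\setminus R$, so that the pieces are $v^{-\alpha/3}$-bounded. We call the placed stars *primary*. There are at most $Nv^{2\eta}$ primary stars at each edge.

**Second round.** For every edge $e$ and every set of $N$ primary stars $\partial C_1-e,\dots,\partial C_N-e$ at $e$, we form a task with $Y=C_1+\dots+C_N$.

Create $N(N-1)$ further stars at $e$, and group them into sets $I_1,\dots,I_N$, each the union of $N-1$ stars. By Lemma 1, Lemma 6 applies to any disjoint union of stars at $e$ which consists of outer edges and in which the number of stars is divisible by $N$.

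Starting from the span of the new stars, take an absorber $D_0$ for $I_1\cup\dots\cup I_N$. It lies in a space $X_0$ with $X_0\cap Y=e$. For $1\le i\le N$, take an absorber $D_i$ for $(\partial C_i-e)\cup I_i$ in an extension $X_i$ of $C_i+X_0$, using new vectors each time. The pieces of the task are $X_1,\dots,X_N$, and their bases are $C_1,\dots,C_N$.

Each primary star occurs in $O(v^{2\eta N})$ tasks, so the bases are $v^{-\alpha/4}$-bounded. Apply Lemmas 7 and 8 again, now also avoiding the edges placed in the first round. Let $A$ be the union of all the placed sets $J_B$, $D_B$, $I_i$ and $D_i$, including the sets $D_0$. These sets are disjoint, and $A$ is $v^{-\alpha/5}$-bounded.

**Decomposition.** Let $L\subseteq R$ belong to $\Lambda(V)$. By Lemma 9, there is a sublist $\mathbb X$ of $\mathbb Q'$ with $\sum_{B\in\mathbb X}\partial B\equiv L\pmod N$. Decompose $J_B\cup D_B$ for $B\notin\mathbb X$, and $D_B$ alone for $B\in\mathbb X$.

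The number of primary stars remaining at $e$ is congruent to $L(e)$ modulo $N$. If $e\in L$, at least one remains, and it forms a block with $e$. Split the other remaining stars at each edge into sets of size $N$.

In the task of each such set, decompose $D_0$ and the sets $D_i\cup I_i\cup(\partial C_i-e)$. In every other task of the second round, decompose $D_0\cup I_1\cup\dots\cup I_N$ and the sets $D_1,\dots,D_N$. This covers each edge of $A\cup L$ exactly once. $\square$

Next we find a fractional decomposition. Its final correction is the regularity boosting of [11].

**Lemma 11.** *Let $G$ be $3\varepsilon$-dense. There are weights $w(B)\in[0,3]$, vanishing unless $\partial B\subseteq G$, such that $\sum_{B\supseteq e}w(B)={n-r\brack d}_q$ for every $e\in G$.*

*Proof.* Let $e$ be an edge with $\dim(e\cap W)=i$, and let $B$ be a uniformly random block through $e$. The probability $p_{ij}$ that $\dim(B\cap W)=j$ depends only on $i$ and $j$. Given $j$, the space $B\cap W$ is uniform among the $j$-dimensional subspaces of $W$ containing $e\cap W$.

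We have $j>i$ only if $B/e$ meets $(W+e)/e$, which has codimension at least $d+1$ in $V/e$. With $\kappa=1-q^{-d}$, this gives
$$1-p_{ii}\le\frac{q^d-1}{q-1}\,q^{-d-1}\le\frac\kappa2,\qquad\text{and so}\qquad\frac{1-p_{ii}}{p_{ii}}\le\kappa .$$

Put $a_j=0$ for $j\ge r$ and $b_j=0$ for $j>r$. Define the other terms by the triangular systems
$$\sum_jp_{ij}a_j=1\quad(i<r),\qquad\sum_jp_{ij}b_j=1\quad(i\le r).$$
Since $a_i-1=\sum_{j>i}p_{ij}(1-a_j)/p_{ii}$, downward induction gives $|a_i-1|\le\kappa$ for $i<r$. Similarly, $|b_i-1|\le\kappa$ for $i\le r$.

For $T\subseteq W$ of dimension at most $r$, let $g(T)$ be the proportion of the edges of $W$ through $T$ which belong to $G$. If $j=\dim(B\cap W)\le r$, put
$$w_0(B)=(1-g(B\cap W))\,a_j+g(B\cap W)\,b_j ,$$
and otherwise put $w_0(B)=0$.

For a random block through $e$, the conditional mean of $g(B\cap W)$ given $j\le r$ is $g(e\cap W)$. Hence $w_0$ has mean $1$ over the blocks through any $e\in G$. Moreover, $w_0(B)\in[q^{-d},2]$ if $B$ is outer or $B\cap W$ is an edge of $G$, and $w_0(B)=0$ otherwise.

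Let $F$ be the set of outer edges not in $G$. Set the weight of every block containing an edge of $F$ to zero. By (2), each $e\in G$ loses a total weight $\tau(e)=O(\varepsilon v^d)$.

Let $\mathcal Z(e)$ be the set of $(k+r)$-dimensional spaces $Z\supseteq e$ whose edges other than $e$ are all outer and in $G$. If $e$ is outer, it has an extension of dimension $k+r$ on which $\pi$ is onto, and there the kernel has dimension $r-1$. If $e\subseteq W$, it has an extension of this dimension with kernel $e$. In both cases Lemma 7 gives $|\mathcal Z(e)|=\Omega(v^k)$.

For all $e\in G$, $Z\in\mathcal Z(e)$ and $B\subseteq Z$, add
$$\frac{\tau(e)\,c_{e,Z}(B)}{N\,|\mathcal Z(e)|}$$
to the weight of $B$. By Lemma 1, this restores every sum exactly. A block lies in $O(v^r)$ spaces of dimension $k+r$, so its weight changes by $O(\varepsilon v^{r+d-k})=O(\varepsilon)$. Only blocks with weight in $[q^{-d},2]$ are changed. The implied constants do not depend on $\varepsilon$, so all weights stay in $[0,3]$. $\square$

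We also use the following theorem of Ehard, Glock and Joos [8].

**Theorem 3.** *Let $s\ge2$, $0<\zeta<1$ and $\xi=\zeta/(50s^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be an $s$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\zeta}$, and at most $\exp(\Delta^{\xi^2})$ hyperedges. Consider at most $\exp(\Delta^{\xi^2})$ nonnegative weight functions $\omega$ on the hyperedges, each with $\omega(\mathcal H)\ge\Delta^{1+\zeta}\max\omega$. Then there is a matching $\mathcal M$ with $\omega(\mathcal M)=(1\pm\Delta^{-\xi})\,\omega(\mathcal H)/\Delta$ for all these functions.*

**Theorem 4.** *For every prime power $q$ and all $k>r\ge1$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $W\subseteq\mathbb F_q^n$ have codimension $k+1$, and let $G\subseteq\mathcal G_q(n,r)$. Suppose that every $(r-1)$-dimensional subspace lies in at most $\varepsilon q^n$ edges which are neither members of $G$ nor contained in $W$. Then $G$ has a decomposition if and only if $G\in\Lambda(\mathbb F_q^n)$.*

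*Proof.* Necessity is clear, so assume that $G\in\Lambda(V)$. Put
$$\zeta=\frac1{2d},\qquad\xi=\frac{\zeta}{50s^2},\qquad c=\frac\xi2,\qquad\rho=\frac c{4rs}.$$

We first reserve some edges. Put each edge of $G$ in $R$ independently with probability $v^{-\rho}/2$. With probability $1-o(1)$, the set $R$ is $v^{-\rho}$-bounded. By Lemma 7, every edge $e$ has $\Omega(v^d)$ stars in $G$. So the expected number of its stars in $R$ is at least $2v^{d-\rho s}$.

For $1\le j\le d$ there are $O(v^j)$ edges $f$ with $\dim(e+f)=r+j$, and each lies in $O(v^{d-j})$ stars at $e$. The squares of these effects add up to $O(v^{2d-1})$. By McDiarmid's inequality, $e$ has fewer than $v^{d-\rho s}$ stars in $R$ with probability $\exp(-\Omega(v^{1-2\rho s}))$. Fix a $v^{-\rho}$-bounded set $R$ for which this happens at no edge.

Take $A$ from Lemma 10. The case $L=\emptyset$ shows that $A\in\Lambda(V)$. The set $G'=G\setminus(R\cup A)$ is $3\varepsilon$-dense. Take its weights $w$ from Lemma 11, and retain each block independently with probability $w(B)/3$. The retained blocks form an $s$-uniform hypergraph $\mathcal H$ with vertex set $G'$.

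By Chernoff's inequality we may assume that all degrees of $\mathcal H$ are $(1\pm v^{-1/3}){n-r\brack d}_q/3$. Let $\Delta=\Theta(v^d)$ be the upper end of this range. Two edges span a space of dimension at least $r+1$, so the codegrees are $O(v^{d-1})\le\Delta^{1-\zeta}$.

For an $(r-1)$-dimensional subspace $T$, let $\omega_T(B)$ be the number of edges of $B$ through $T$. If $T$ lies in $n_T$ edges of $G'$, then
$$\omega_T(\mathcal H)\ge(1-2v^{-1/3})\,\Delta\, n_T .$$
Since $n_T=\Omega(v)$ and $\Delta^\zeta=O(v^{1/2})$, Theorem 3 applies. It gives a partial Steiner structure with edges in $G'$, which leaves a $v^{-c}$-bounded subset of $G'$ uncovered.

Apply Lemma 8 with $\theta=v^{-c}$ and $\gamma=v^{-\rho s}$, to choose disjoint stars in $R$ at the uncovered edges. Add the corresponding blocks. The edges of $G$ still uncovered form a set $A\cup L$ with $L\subseteq R$. The vector $L$ is obtained from $G$ by subtracting $A$ and vectors $\partial B$. Hence $L\in\Lambda(V)$, and Lemma 10 decomposes $A\cup L$. $\square$

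## 7 Embeddings and Coverings

In this section we apply Theorem 4. We use the existence theorem of Keevash, Sah and Sawhney [15] only to know that $\mathcal G_q(n,r)\in\Lambda(V)$.

**Theorem 5.** *For fixed $q,k,r$, an $S_q[r,k,n]$ exists for all sufficiently large admissible $n$.*

**Theorem 6.** *For every prime power $q$ and all $k>r\ge1$ there are $\varepsilon'>0$ and $n_1$ with the following property. Let $n\ge n_1$ be admissible, and let $W\subseteq\mathbb F_q^n$ have codimension $k+1$. Let $\mathbb S$ be a partial Steiner structure whose blocks not contained in $W$ form an $\varepsilon'$-bounded set. Then $\mathbb S$ is contained in an $S_q[r,k,n]$.*

*Proof.* Let $\varepsilon'=\varepsilon/s$. The set of uncovered edges is $G=\mathcal G_q(n,r)-\sum_{B\in\mathbb S}\partial B$. It is $\varepsilon$-dense, and it belongs to $\Lambda(V)$ by Theorem 5. Apply Theorem 4. $\square$

**Corollary 1.** *For every $u$, every partial Steiner structure on $\mathbb F_q^u$ embeds in an $S_q[r,k,n]$ for every admissible $n\ge\max\{n_1,\,u+k+1\}$.*

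By Theorems 1 and 5, the term $u+k+1$ cannot be lowered to $u+k-1$ whenever $u$ and $u+k-1$ are both admissible for arbitrarily large $u$. This is the case for $r=2$, with $u\equiv1\pmod{k(k-1)}$.

**Corollary 2.** *Let $\mathbb S$ be an $S_q[r,k,u]$ with $u\ge k$, and let $n>u$ and $n\ge n_1$. Suppose that $n\ne u+k$, or that $k-r+1$ does not divide $k$. Then $\mathbb S$ embeds in an $S_q[r,k,n]$ if and only if $n$ is admissible and $n\ge u+k$.*

*Proof.* By Theorem 1 and Corollary 1, only the case $n=u+k$ remains. If $u$ and $u+k$ are both admissible, the divisibility condition for $i=r-1$ shows that $k-r+1$ divides both $u-r+1$ and $u+k-r+1$. Hence it divides $k$. $\square$

In particular, Corollary 2 solves the $q$-analog of the Doyen–Wilson problem for $r=2$, for all $q$ and $k$ and all $n\ge n_1$.

Finally, we characterize the sparse excesses of $q$-covering designs. Here $n$ need not be admissible.

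**Corollary 3.** *Let $n$ be sufficiently large, and let $E$ be an $n^{-r-1}$-bounded multiset of edges. Then $E$ is the excess of a $C_q[n,k,r]$ if and only if $\mathcal G_q(n,r)+E\in\Lambda(\mathbb F_q^n)$.*

*Proof.* Necessity is clear. For sufficiency, apply Lemma 8 with $\gamma=1/2$. It gives a block $C$ through each entry of $E$, such that the stars are disjoint and their union is $O(1/n)$-bounded. The complement of this union is $G=\mathcal G_q(n,r)+E-\sum_C\partial C$. It belongs to $\Lambda(V)$ and is $\varepsilon$-dense for any $W$. A decomposition of $G$, together with the blocks $C$, is the required covering. $\square$

## 8 Conclusion and Open Problems

For dense families of subspaces, the existence of a decomposition was reduced to a system of linear equations over the integers. As a result, in large admissible dimensions, $k+1$ additional dimensions suffice to complete any partial Steiner structure. Three questions remain.

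- Do $k$ additional dimensions suffice? Theorem 1 does not exclude this, but Lemmas 5 and 11 both use the last dimension.
- Is there an explicit list of congruences which defines $\Lambda(\mathbb F_q^n)$? By Theorem 2, such a list must contain conditions which have no counterpart for sets.
- For large $n$, is the $q$-covering number $\mathcal C_q(n,k,r)$ unchanged when blocks may have negative multiplicities? By Corollary 3, this holds whenever some optimal signed covering has an $n^{-r-1}$-bounded excess.
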